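\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathcal C}
\newcommand\Hy{\mathcal H}
\newcommand\CF{\mathit{CF}}
\newcommand\CFm{\mathbf{CF}^-}
\newcommand\HFm{\mathbf{HF}^-}
\newcommand\al{\boldsymbol\alpha}
\newcommand\be{\boldsymbol\beta}
\newcommand\la{\boldsymbol\lambda}
\newcommand\et{\boldsymbol\eta}
\newcommand\bxi{\boldsymbol\xi}
\newcommand\bze{\boldsymbol\zeta}
\newcommand\bmu{\boldsymbol\mu}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\s{\mathbf s}
\newcommand\p{\mathbf p}

\begin{document}
\title{A short proof of the link surgery formula}
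\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The link surgery formula of Manolescu and Ozsv\'ath computes the Heegaard Floer homology of integral surgery on a link in a homology sphere from a complete system of hyperboxes. We give a short proof, valid for every complete system. We write down one chain map from the Floer complex of the surgered manifold to the surgery complex. A filtration reduces the claim that it is a quasi-isomorphism to the count of one bigon and two triangles in a punctured torus.
\end{abstract}
\maketitle

\section{Introduction}

Heegaard Floer homology assigns modules to closed three-manifolds \cite{OS1,OS2}, and has refinements for knots and links \cite{OSk,Ras,OSl}. Surgery formulas connect the two theories. Ozsv\'ath and Szab\'o \cite{OSi} expressed the Floer homology of integral surgery on a knot as the homology of a mapping cone, and Manolescu and Ozsv\'ath \cite{MO} extended this to links.

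Let $L=L_1\cup\dots\cup L_\ell$ be an oriented link in an integral homology sphere $Y$. A framing $\Lambda$ gives classes $\Lambda_i\in H_1(Y-L)=\Z^\ell$. Let $\mathbb H(L)=\prod_i\bigl(\frac12\operatorname{lk}(L_i,L-L_i)+\Z\bigr)$ be the lattice of Alexander gradings. A complete system of hyperboxes $\Hy$ provides a diagram $\Hy^{L-M}$ for each sublink $L-M$, together with maps $\Phi^{\vec N}$ that erase oriented sublinks. These form the surgery complex
\[
\C^-(\Hy,\Lambda)=\bigoplus_{M\subseteq L}\ \prod_{\s\in\mathbb H(L)}\mathfrak A^-(\Hy^{L-M},\psi^M(\s)),\qquad
\mathcal D(\s,\x)=\sum_{\vec N}\bigl(\s+\Lambda_{\vec N},\,\Phi^{\vec N}(\x)\bigr).
\]
Here $\psi^M(\s)_i=s_i-\frac12\operatorname{lk}(L_i,M)$ for $L_i\not\subseteq M$, the sum is over the sublinks of $L-M$ with all their orientations, and $\Lambda_{\vec N}$ is the sum of the $\Lambda_i$ over the components that $\vec N$ reverses. Section~\ref{sec:systems} recalls the definitions, with one small correction (Remark~\ref{rem:fix}).

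\begin{theorem}[{\cite[Theorem 1.1]{MO}}]\label{thm:main}
For every complete system of hyperboxes $\Hy$ for $L$ and every framing $\Lambda$, there is an isomorphism of $\F[[U]]$-modules
\[
H_*(\C^-(\Hy,\Lambda))\cong\HFm(Y_\Lambda(L)).
\]
\end{theorem}

On the left, $U$ is the variable of the first basepoint on any component, or of any free basepoint.

The proof in \cite{MO} iterates an exact triangle, applies a large surgery theorem, and compares several truncations. Zemke \cite{Zgen} found a much shorter argument for meridional diagrams, and his is the work closest to ours. He shows that a longitude of the torus is equivalent, in the Fukaya category, to a cone of two meridians carrying local systems of infinite rank, and he then extends this equivalence to symmetric products and iterates it. To reach arbitrary complete systems from there, one still needs the invariance theory of \cite{MO}, which in turn uses the basepoint moving formula of \cite[Chapter 13]{Zbord}.

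We take three things from \cite{Zgen}: the use of three curves in a punctured torus, the coefficient maps $\sigma$ and $\tau$, and the form of the chain map $\Psi\colon\CFm(Y_\Lambda(L))\to\C^-(\Hy,\Lambda)$. The new point is that $\Psi$ needs no inverse. We set the $U$ variables to zero and discard an evidently acyclic subcomplex. If the curves are drawn correctly, every remaining polygon misses a fixed point on the boundary of each punctured torus. A filtration then confines the polygons to these tori, and three embedded polygons decide the matter (Figure~\ref{fig:torus}). All components and all framings are treated at once. This part of the proof uses no exact triangle, evaluates no count of quadrilaterals, and stretches no neck.

The passage to arbitrary systems is also short. We do not show that all systems are related by moves. We simplify the given system in two steps, each carried out by a chain map that exists for degree reasons. No basepoint moving formula is needed. Beyond the foundations of the theory, we quote only two facts about stabilized diagrams, (F3) and (F4) below, and neither concerns surgery. From \cite{MO} we use only definitions.

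Several other ideas are borrowed. Filtrations that isolate small polygons go back to \cite[Section 9]{OS2}. Testing curves in a punctured torus against two arcs is in the spirit of \cite{LOT,Aur,HRW}. Lemma~\ref{lem:fill} is the filling argument of \cite{MO}, which we repeat. Viewing a stabilization as a pair of cancelling handles comes from \cite{OS4,HHSZ}, and viewing the addition of basepoints as a birth followed by a saddle comes from \cite{Zcob}.

Section~\ref{sec:conv} fixes conventions. Section~\ref{sec:systems} describes complete systems and shows that the choice of curves is immaterial. Section~\ref{sec:model} proves the theorem in the meridional case, and Section~\ref{sec:general} deduces it in general.

\section{Conventions}\label{sec:conv}

We work over $\F=\Z/2$. Heegaard surfaces are oriented by $\Sigma=\partial U_\alpha=-\partial U_\beta$, and a full collection of alpha or beta curves is called an \emph{attaching set}. Basepoints $w_j$ and $z_j$ carry variables $u_j$ and $v_j$. The \emph{weight} of a polygon is the product of the variables raised to its multiplicities at the basepoints. To \emph{forget} a basepoint is to set its variable to $1$. We write $\CF(\et,\et')$ for the Floer complex, and $f$ for the weighted counts of holomorphic polygons, with sides listed clockwise and $f(\x)=\partial\x$. These satisfy the $A_\infty$ relations, because disk bubbles cancel for all the coefficients used below. We allow a formal unit $\mathbf 1$ from an attaching set to itself: $f(\mathbf 1,\x)=f(\x,\mathbf 1)=\x$, and all other products involving $\mathbf 1$ vanish.

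A \emph{translate} is a small Hamiltonian translate, and two translates of a curve meet in two points. A multi-diagram is \emph{admissible} for a set of basepoints if no nonzero nonnegative two-chain bounded by whole curves vanishes at those points. As in \cite{MO}, almost complex structures are left out of the notation. They are chosen along with the curves and transported by diffeomorphisms. An isotopy supported away from the curves of a multi-diagram identifies its moduli spaces, and acts as the identity.

We use the following known facts. For the first two see \cite{OS1,OSl,MOS} and \cite[Section 2]{JTZ}.

\begin{enumerate}
\item[(F1)] Two attaching sets for the same handlebody and the same arcs of $L$ are \emph{strongly equivalent}, that is, related by isotopies and handleslides that miss the basepoints. An admissible multi-pointed diagram of a closed manifold computes $\HFm$, and all its variables act in the same way on homology.

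\item[(F2)] Call $(\et,\et')$ a \emph{trivial pair} if it represents an unlink, with two basepoints per component, in a connected sum of copies of $S^1\times S^2$. Strongly equivalent sets form a trivial pair. For a trivial pair we keep only the torsion $\mathrm{Spin}^c$ structure and Alexander grading zero. The top nonzero homology group is then $\F$. We place it in degree $0$ and call its generator the \emph{top class}. It is preserved when we forget the $w$'s or the $z$'s. For a sequence of trivial pairs, all but at most one of them strong equivalences, $f$ with $r$ inputs has degree $r-2$, and the product of two top classes is the top class. Multiplication by the top class of a strong equivalence is a homotopy equivalence that preserves Alexander gradings.

\item[(F3)] Form the connected sum of an admissible multi-diagram with a torus or a sphere. Let $\xi$ be a nonseparating circle in the torus, or a circle in the sphere that separates the neck from some new basepoints. Add a translate of $\xi$ to each attaching set, and let $\theta$ denote the higher intersection point of any two translates. For a long neck,
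\[
f(\x_1\times\theta,\dots,\x_r\times\theta)=f(\x_1,\dots,\x_r)\times\theta .
\]
See the section on polygons and stabilizations in \cite{HHSZ}. The count there is made class by class, so the positions of the old basepoints do not matter.

\item[(F4)] Suppose a link component has two basepoints $w_1,z_1$. In a disk about $z_1$ that misses the curves, add a row of basepoints $w_2,z_2,\dots,w_m,z_m$. For $2\le j\le m$, add a circle $\xi_j$ around $\{w_j,z_j\}$ to the first attaching set and a circle $\zeta_j$ around $\{z_{j-1},w_j\}$ to the second, with $\xi_j\cap\zeta_j=\{x_j^+,x_j^-\}$. For suitable almost complex structures, the new complex is the tensor product of the old one with the factors
\[
\partial x_j^-=(u_j+u_1)\,x_j^+,\qquad \partial x_j^+=(v_j+v_{j-1})\,x_j^- .
\]
This is \cite[Proposition 5.3]{Zquasi}, applied $m-1$ times.
\end{enumerate}

We also use Nakayama's lemma: a complex is acyclic if it becomes so when the variables are set to zero. Filtering by powers of the variables proves this for products of copies of a power series ring. It also proves it for free graded complexes that are bounded above, over a polynomial ring with variables of negative degree. Link Floer complexes are of the second kind for the sum of their two Maslov gradings.

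Admissibility will come from the following form of the usual winding argument.

\begin{lemma}\label{lem:wind}
Let $\et$ be an attaching set, and let $\p$ contain one point in each component of $\Sigma-\et$. For $p\in\p$ let $\rho_p$ be an arc starting at $p$. Let $Z\supseteq\p$ be a union of disjoint disks that misses $\et$ and contains no $\rho_p$ entirely. After an isotopy of $\et$ supported outside $Z$, the following holds. If a nonnegative two-chain vanishes at $\p$, and its boundary agrees near the arcs with an integer combination $\gamma$ of the curves of $\et$, then $\gamma=0$.
\end{lemma}

\begin{proof}
The curves of $\et$ are independent in $H_1(\Sigma-\p)$. So there are finitely many paths with ends in $\p$ such that each $\gamma\neq0$ meets one of them positively and another negatively. For each path, move its final point just outside $Z$. Then drag this point backwards along the path, going around $Z$, to a point of the arc $\rho_p$ at its start. Extend these motions to an isotopy of $\Sigma$. Afterwards each $\gamma\neq0$ meets initial segments of the arcs with both signs, which forces a negative multiplicity.
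\end{proof}

We then say that $\et$ is \emph{wound along} the arcs. By enlarging $Z$ we can wind for finitely many choices of $\p$ and $\rho_p$ in succession. In particular, a new attaching set can be added to finitely many admissible multi-diagrams without spoiling admissibility: wind it along arcs that miss the old curves.

\section{Complete systems of hyperboxes}\label{sec:systems}

The first three subsections restate the definitions of \cite[Sections 8, 9 and 13]{MO}. We put all the hyperboxes of a system on a single product of graphs. The index $i$ is dropped when one component is under discussion.

\subsection{Surface data}
\emph{Surface data} consist of a Heegaard surface $\Sigma$, basepoints, and trajectories. Each $L_i$ meets $\Sigma$ in points $w_1,z_1,\dots,w_m,z_m$, where $m=m_i$, and there may be free basepoints as well. The trajectories are disjoint arcs $c_j\subset\Sigma$ from $w_j$ to $z_j$, homotopic in $U_\alpha-L$ to the arcs of $L\cap U_\alpha$. We fix disjoint disk neighborhoods $\Delta_j$ of the $c_j$, and a diffeomorphism $h_i$, supported in the disks of $L_i$, that takes each $z_j$ to $w_j$. By Dehn's lemma the arcs of $L\cap U_\alpha$ are parallel to the trajectories. Hence there are alpha attaching sets that miss all the disks.

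\subsection{Coefficients}
Let $\Gamma_i$ be a graph consisting of two directed paths, called positive and negative, from a vertex $0$ to a vertex $1$. Each path begins with a \emph{reduction} edge. On the negative path this is followed by $m-1$ \emph{transition} edges. Every other edge is labelled $\alpha$ or $\beta$.

At the vertex $0$ all the $v_j$ equal one variable $v$, we put $U_1=u_1v$, and the coefficients are
\[
E^0=\F[u_1,\dots,u_m,v][U_j,Y_j:j>1]/(Y_j^2),\qquad \partial Y_j=U_j+u_jv .
\]
This is a resolution of $\F[u_1,\dots,u_m,v]$. The positive reduction is $v\mapsto1$, $u_j\mapsto U_j$, $Y_j\mapsto0$. The negative reduction is $u_1\mapsto 1$, $v\mapsto U_1$. It lands in the first of the algebras
\[
E^k=\F[U_1,\dots,U_m][u_j,Y_j:j>k]/(Y_j^2),\qquad\partial Y_j=U_j+u_jU_k\qquad(1\le k\le m),
\]
in which $u_j=1$ for $j\le k$ and $v_j=U_{\min(j,k)}$. The transition edges lead from $E^1$ to $E^m$. In $E^m$ the $w$'s have been forgotten, and there we apply $h_i$ to the diagram. At all later vertices of either path only the $w_j$ remain, with variables $U_j$. Each free basepoint has its own $U$ variable throughout.

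Given $e\in E^k$, substitute $u_{k+1}\mapsto1$ and $Y_j\mapsto Y_j+u_jY_{k+1}$ for $j>k+1$, and write the result as $e'+Y_{k+1}e''$. The transition map is
\begin{equation}\label{eq:trans}
e\,\x\mapsto e''\x+e'\,\delta\x .
\end{equation}
Here $\delta$ counts disks, with each weight $W\in E^{k+1}$ replaced by the divided difference
$(W-W|_{U_{k+1}=U_k})/(U_{k+1}-U_k)$.

\begin{remark}\label{rem:fix}
In the arXiv version of \cite{MO}, where $u_j\in E^k$ is called $V_j$, the differential is printed as $\partial Y_j=U_j+U_1V_j$ for all $k$, and there is no substitution for $Y_j$. This agrees with the above when $m\le2$. When $m\ge3$, the later transition maps as printed fail to be chain maps, by a multiple of $U_1+U_k$. We have corrected this. When $m=1$ there are no $Y_j$ and no transitions.
\end{remark}

\subsection{The surgery complex}
Let $\Gamma=\prod_i\Gamma_i$. Let $\Gamma^\beta$ be obtained by collapsing, in each factor, the edges not labelled $\beta$. The \emph{beta data} of a system consist of an attaching set for each vertex of $\Gamma^\beta$, and a chain $\Theta_c$ of degree $\dim c-1$ for each cube $c$ of positive dimension. The chain goes from the first attaching set of $c$ to the last. Data at $0\in\Gamma_i$ are used on the positive path with the $z$'s forgotten, and on the negative path with the $w$'s forgotten and $h_i$ applied. Edges carry top classes of strong equivalences, and
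\begin{equation}\label{eq:MC}
\sum_{c=c_1\cdots c_r}f(\Theta_{c_1},\dots,\Theta_{c_r})=0 ,
\end{equation}
where the sum is over the ways of crossing $c$ by successive faces. \emph{Alpha data} are defined in the same way, with the order of inputs reversed. A \emph{complete system} consists of surface data, alpha data and beta data, such that every cube of $\Gamma$ gives an admissible multi-diagram.

Each vertex of $\Gamma$ now carries a Floer complex, and each cube $c$ carries a map $D_c$. If all directions of $c$ are labelled $\alpha$ or $\beta$, then
$D_c(\x)=\sum f(\Theta^\alpha,\dots,\Theta^\alpha,\x,\Theta^\beta,\dots,\Theta^\beta)$,
summed over the ways of crossing $c$. Reduction and transition edges carry the maps above. A higher cube with a reduction direction carries zero. On any other higher cube we use the same sum, applying $e\mapsto e'$ and taking the divided difference in each transition direction.

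Choosing one of the two paths for each component of $N$ gives a hyperbox for $\vec N$. One \emph{compresses} it by composing the consecutive maps along one axis after another, and $\Phi^{\vec N}$ is the longest diagonal of the result. (For this form of the definition see \cite[Section 4.1.2]{Liu} or \cite{HHSZ}.) The complex $\mathfrak A^-(\Hy^{L-M},\psi^M(\s))$ is the completed part in Alexander grading $\psi^M(\s)$ at the vertex $\varepsilon\in\{0,1\}^\ell$ corresponding to $M$.

Compression commutes with passing to faces and ignores layers of identity maps. So we may \emph{pad} a system with edges that carry $\mathbf 1$, putting zero on the new higher cubes, without changing the surgery complex. Moreover, maps of this kind on $\Gamma\times[0,1]$ compress to a chain map between the two surgery complexes. Filtering by $|M|$ shows that this is a quasi-isomorphism if it is one at each $\varepsilon\in\{0,1\}^\ell$.

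\subsection{Independence of the curves}

\begin{lemma}\label{lem:fill}
Suppose every path has a $\beta$ edge. Place attaching sets at the vertices of $\Gamma^\beta$ or $\Gamma^\beta\times[0,1]$ so that the cubes are admissible, the edges in the $\Gamma^\beta$ directions are strong equivalences, and those in the last direction are trivial pairs. Then any solution of \eqref{eq:MC} on a subcomplex, with top classes or units on the edges, extends to all cubes. The same holds for alpha data.
\end{lemma}

\begin{proof}
Put cycles representing top classes on the new edges, and induct on dimension. Equation \eqref{eq:MC} prescribes $\partial\Theta_c$. The prescribed chain has degree $\dim c-2$, and it is a cycle by the $A_\infty$ relations. If $\dim c=2$, it is a sum of two representatives of the top class. If $\dim c>2$, its degree is positive. In both cases it is a boundary.
\end{proof}

\begin{proposition}\label{prop:curves}
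Up to quasi-isomorphism, $\C^-(\Hy,\Lambda)$ depends only on $\Lambda$ and the surface data.
\end{proposition}

\begin{proof}
Given two systems, build a third system $\mathcal G$ with one $\alpha$ edge and one $\beta$ edge on each path. Choose its attaching sets one at a time, winding each against all earlier curves and their images under the $h_i^{\pm1}$, and apply Lemma~\ref{lem:fill}. Let $\Hy$ be either of the given systems. After padding, $\Hy$ and $\mathcal G$ have the same $\Gamma$. Lemma~\ref{lem:fill} gives a chain map that replaces the alpha data of $\Hy$ by those of $\mathcal G$, and a second one that replaces the beta data. At each vertex these maps multiply by a top class, so they are quasi-isomorphisms by (F2).
\end{proof}

Call a system \emph{standard} if it has no $\alpha$ edges, its single set $\al$ misses the disks $\Delta_j$, and each path has one $\beta$ edge. Its beta sets are written $\be_\varepsilon$, for $\varepsilon\in\{0,1\}^\ell$. By Lemmas~\ref{lem:wind} and~\ref{lem:fill}, all surface data admit standard systems.

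\section{Proof of the surgery theorem for meridional data}\label{sec:model}

Call surface data \emph{meridional} if all $m_i=1$ and there is a beta set $\be$ with the following property. The trajectories close up, through arcs in $\Sigma-\be$, to disjoint simple closed curves $\kappa_i$, and each $\kappa_i$ meets $\be$ in one point, on a curve $\mu_i$. In this section $w_i,z_i$ are the basepoints of $L_i$.

A neighborhood $P_i$ of $\kappa_i\cup\mu_i$ is a punctured torus. It cuts off a solid torus from $U_\beta$ whose core is isotopic to $L_i$. We call the curves of $\be$ other than the $\mu_i$ \emph{spectators}. Let $N$ be the union of the $P_i$ and thin annuli around the spectators.

\subsection{The model system}
Identify each $P=P_i$, preserving orientation, with $\mathbb R^2/(10\Z)^2$ minus the open square $(4,6)^2$, and use coordinates $(a,b)$. Arrange that $\mu=\{a=0\}$, and that $\lambda=\{b=-2\}$ is the longitude given by the framing. Arrange also that $\Delta$ is a small disk about $(0,1)$, with $w$ in its lower left quadrant and $z$ in its upper right quadrant. Let $\nu$ be the polygonal curve through
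\[
(3,-5),\ (3,-1),\ (11,-1),\ (11,1),\ (3,1),\ (3,2),\ (-1,2),\ (-1,3),\ (3,3),\ (3,5),
\]
with its corners rounded. It is a meridian with a long finger to the right and a short finger to the left; see Figure~\ref{fig:torus}. Redraw $\kappa$, homologous to $\lambda$, so that it returns from $z$ to $w$ along $b=0$ inside the long finger. It then meets $\mu$ and $\nu$ only in $\Delta$, and it misses $\lambda$. Put $p=(-4,4)$ and $q=(\frac12,0)$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.66]
\foreach \i in {-5,4} \foreach \j in {-5,4} \fill[black!45] (\i,\j) rectangle ++(1,1);
\fill[black!16] (0,3) rectangle (3,4.6);
\fill[black!16] (3,-2) rectangle (4.6,-1);
\fill[black!7] (4.6,-1) rectangle (5,1);
\fill[black!7] (-5,-1) rectangle (1,1);
\draw[dotted] (-5,-5) rectangle (5,5);
\draw[thick] (0,-5)--(0,5);
\draw[thick,green!45!black] (-5,-2)--(5,-2);
\draw[thick,blue] (3,-5)--(3,-1)--(5,-1) (-5,-1)--(1,-1)--(1,1)--(-5,1)
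  (5,1)--(3,1)--(3,2)--(-1,2)--(-1,3)--(3,3)--(3,5);
\draw[very thick,red] (-4,4.6)--(4,4.6) (4.6,-4)--(4.6,4);
\fill (-.3,.7) circle (.07) (.3,1.3) circle (.07) (-4,4) circle (.1) (.5,0) circle (.07);
\fill (0,-1) circle (.12) (0,3) circle (.12) (3,-2) circle (.12);
\node at (-.7,.55) {$w$}; \node at (.7,1.45) {$z$};
\node at (-3.65,3.6) {$p$}; \node at (.5,-.45) {$q$};
\node at (-.5,-1.45) {$\theta_\sigma$}; \node at (-.5,3.45) {$\theta_\tau$};
\node at (-.4,-3.6) {$\mu$}; \node at (2.6,-3.6) {$\nu$}; \node at (-2.6,-2.45) {$\lambda$};
\node at (-2,4.25) {$\alpha$}; \node at (4.25,2.6) {$\alpha$};
\end{tikzpicture}
\caption{\textbf{The punctured torus $P$.} Opposite sides are identified, and the dark corners are removed. One alpha arc of each kind is shown. The two triangles and the bigon used in the proof are shaded.}
\label{fig:torus}
\end{figure}

Let $\be_\varepsilon$ consist of translates of the spectators, of $\nu_i$ when $\varepsilon_i=0$, and of $\mu_i$ when $\varepsilon_i=1$. Let $\la$ consist of the $\lambda_i$ and further translates of the spectators. Translates of one curve are to meet outside the disks $\Delta$. The curves $\nu$ and $\mu$ are isotopic in the closed torus minus $\{w,z\}$, and crossing the removed square amounts to sliding over spectators. So each $\be_\varepsilon$ is a beta set for the whole link.

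Consider a two-chain whose boundary has no corner in $\Delta$. Comparing the quadrants of $\Delta$ gives
\begin{equation}\label{eq:mult}
\begin{aligned}
n_p+n_q&=n_w+n_z&&\text{if its boundary in $\Delta$ lies on translates of $\nu$ and $\mu$,}\\
n_p&=n_z&&\text{if it lies on translates of $\nu$ only,}\\
n_p&=n_w&&\text{if it lies on translates of $h\nu$ and $\mu$.}
\end{aligned}
\end{equation}

Choose $\al$ disjoint from the squares $[-4,4]^2$. Take short arcs outside $N$ starting at the $p_i$ and at the free basepoints, and arcs that run from the $w_i$ to the left along $\kappa_i$, inside the long fingers. Wind $\al$ along these arcs, for every choice between $p_i$ and $w_i$. Then straighten it so that it crosses each annulus and band of $N$ in spanning arcs. In $P$ these are \emph{horizontal} arcs, with $b\in(4,6)$ constant, and \emph{vertical} arcs, with $a\in(4,6)$ constant. The diagram $(\al,\la,\mathbf w)$ represents $Y_\Lambda(L)$.

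\begin{lemma}\label{lem:model}
The sets $\al$, $\la$ and the beta sets of any one cube form an admissible multi-diagram. This remains true if $z_i$ replaces $w_i$ for some of the $i$ for which $\mu_i$ does not occur. The sets $\al,\be_\varepsilon$ form a standard system in which edges carry single generators and higher cubes carry zero.
\end{lemma}

\begin{proof}
Take a nonnegative two-chain bounded by whole curves and vanishing at the basepoints. By \eqref{eq:mult} and winding, it has no alpha boundary. In $H_1(P)$, the coefficient of $\lambda$ is then zero, and the total coefficients of $\nu$ and $\mu$ are some $n$ and $-n$. Multiplicities $n$ and $-n$ occur at $p$ and $q$, or, if $h$ has been applied, at $(-\frac12,\frac52)$ and $(2,\frac32)$. So $n=0$. The chain is therefore supported between Hamiltonian translates. It has area zero, and so it vanishes.

In the closed torus, two bigons missing $w$ and $z$ go from $\theta_\sigma=(0,-1)$ to $(0,1)$ in the diagram $(\nu,\mu)$. Two bigons missing $w$ go from $\theta_\tau=(0,3)$ to $(0,2)$ in the diagram $(h\nu,\mu)$. Intersection points on different fingers lie in different $\mathrm{Spin}^c$ structures. So in each case the two named points make up the torsion structure. Consequently no pair of beta sets in a cube has chains of positive degree, and each has one generator of degree zero. Now apply Lemma~\ref{lem:fill}.
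\end{proof}

Positive edges use $\theta_\sigma$, and negative edges use $\theta_\tau$. The pairs $(\la,\be_\varepsilon)$ are trivial, and they too have one generator of degree zero and none above. Let $\Theta_\lambda$ be this generator for $\varepsilon=0$.

\subsection{The comparison map}
Write $\C$ for the surgery complex of the model, and $R$ for the power series ring in the $U$ variables. We record $\s$ by variables $T_i$, putting $v_i=T_i$ and $u_i=U_iT_i^{-1}$. For $k\in\Z^\ell$ let $e_k$ be the monomial whose $i$th factor is $u_i^{-k_i}$ if $\varepsilon_i=0$ and $k_i<0$, and $T_i^{k_i}$ otherwise. The part of $\C$ at $\varepsilon$ is
\[
\prod_{\x\in\mathbb T_{\al}\cap\mathbb T_{\be_\varepsilon}}\ \prod_{k\in\Z^\ell}R\,e_k\,\x ,
\]
where $e_k\x$ lies in the factor $\s=A(\x)+k$ and $A$ is the Alexander grading for $L$. The positive and negative reductions become
\[
\sigma(u^av^b)=U^aT^{b-a},\qquad\tau(u^av^b)=U^bT^{b-a}.
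\]
For a polygon $\phi$, let $t_i(\phi)$ be the intersection number of its alpha boundary with $\kappa_i$. We choose the sign so that $t_i=n_{z_i}-n_{w_i}$ whenever $h_i$ has not been applied.

\begin{lemma}\label{lem:framing}
A polygon $\phi$ from $\x$ to $\y$ in the cube of $\vec N$ satisfies $A(\y)+t(\phi)=A(\x)+\Lambda_{\vec N}$.
\end{lemma}

\begin{proof}
For a positive cube this says that strong equivalences preserve Alexander gradings. In general, since $H_1(Y)=0$, there is a class $\phi^0$ from $\x$ to $\y$ in the corresponding positive cube. Orient the beta sides of both classes from $\x$ to $\y$. Their difference is a cycle in $N$ homologous to a combination of alpha curves, so it vanishes in $H_1(Y-L)$.

Orient $\mu$ upward and $\kappa$ rightward. They represent the meridian of $L_i$ and $\Lambda_i$. Along $\nu$, the point $\theta_\sigma$ lies one period to the right of $\theta_\tau$. So the part of our cycle in $P_i$ is $(t_i(\phi)-t_i(\phi^0))\mu_i$, minus $\kappa_i$ if $\vec N$ reverses $L_i$. Hence $t(\phi)-t(\phi^0)=\Lambda_{\vec N}$.
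\end{proof}

Thus $\mathcal D$ applies $\sigma$ or $\tau$ in each direction of a cube, and then counts polygons with weight $U^{n_{\mathbf w}}T^{t}$. Using the same weight, define
\[
\Psi\colon\CFm(\al,\la)\to\C,\qquad
\Psi(\x)=\sum f(\x,\Theta_\lambda,\Theta_{c_1},\dots,\Theta_{c_r}),
\]
where the sum is over all directed edge paths $c_1,\dots,c_r$ in $\Gamma^\beta$ that start at the origin, with $r\geq 0$. In a direction where the path does not move, the weight is $u^{n_w}v^{n_z}$, which is divisible by $U^{\min(n_w,n_z)}$. So the sum lies in $\C$, and it converges by Lemma~\ref{lem:model}.

\begin{lemma}
$\Psi$ is a chain map.
\end{lemma}

\begin{proof}
Add the $A_\infty$ relations over all paths. The terms in which $\x$ enters the inner operation give $\mathcal D\Psi+\Psi\partial$, since $t=0$ on bigons of $(\al,\la)$. The terms whose inner operation involves only the $\Theta_c$ cancel by \eqref{eq:MC}. There remain the inner operations $f(\Theta_\lambda,\Theta_{c_1},\dots,\Theta_{c_j})$. These vanish for $j=0$, and also for $j\ge2$ because their degree is positive. For $j=1$, the positive and negative edges in a given direction both give the generator of degree zero, so their terms cancel.
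\end{proof}

\subsection{An acyclic subcomplex}
By Nakayama's lemma, it is enough to show that $\Psi$ is a quasi-isomorphism when all $U$ variables are zero. We assume from now on that they are. Let $F_i\subset\C$ be the product of the terms with $k_i>0$.

\begin{lemma}\label{lem:half}
$F_1+\dots+F_\ell$ is an acyclic subcomplex.
\end{lemma}

\begin{proof}
In direction $i$, the map $\tau$ kills $F_i$. Any other polygon that acts nontrivially on $F_i$ has $n_{w_i}=0$, and raises $k_i$ by $n_{z_i}\ge0$. So $F_i$ is a subcomplex. Filter $(F_1+\dots+F_i)/(F_1+\dots+F_{i-1})$ by $\sum_{j\neq i}\varepsilon_j$. The graded pieces are cones of positive edge maps in direction $i$. Here $\sigma$ identifies the coefficient modules at the two ends. The edge map is therefore the homotopy equivalence of link Floer complexes from (F2), tensored with one module, and its cone is acyclic.
\end{proof}

Let $K$ be the cone of the induced map $\widehat{\CF}(\al,\la)\to\C/(F_1+\dots+F_\ell)$. It remains to show that $K$ is acyclic.

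\begin{lemma}\label{lem:miss}
Every polygon that contributes to the differential of $K$ has $n_{p_i}=0$ for all $i$.
\end{lemma}

\begin{proof}
If no side lies on $\mu_i$, the weight is $u^{n_w}v^{n_z}$, so $n_z=0$. If the polygon crosses the positive edge in direction $i$, the incoming coefficient must have $k_i=0$, because $\sigma(u)=0$. The weight is $U^{n_w}T^{n_z-n_w}$, so $n_w=n_z=0$. In the remaining cases the sides that meet $\Delta$ lie on $h\nu$ and $\mu$, and $n_w=0$. In each case \eqref{eq:mult} and positivity give $n_p=0$.
\end{proof}

\subsection{The filtration}
Every intersection point in $K$ picks one arc of $\al\cap N$ on each alpha curve. Group these points into finitely many \emph{blocks} according to the arcs they pick.

\begin{lemma}\label{lem:blocks}
$K$ has a finite filtration whose graded pieces are the blocks, with differentials that count only polygons supported in $N$.
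\end{lemma}

\begin{proof}
Draw an arrow between two blocks for each contributing polygon, and add the domains along a directed cycle of arrows. The sum is nonnegative, and it vanishes at the $p_i$ and the free basepoints. Outside $N$ its boundary agrees with a combination of whole alpha curves, which is zero by winding. So the sum is locally constant outside $N$. Every component of the closure of $\Sigma-N$ contains a $p_i$ or a free basepoint. Hence the sum, and with it each summand, is supported in $N$. A polygon supported in $N$ stays in its block. Thus the arrows between distinct blocks generate a partial order, which gives the filtration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for meridional data]
By Proposition~\ref{prop:curves} we may use the model system, and we need only show that each block is acyclic. A block has one arc in each component of $N$. A bigon or triangle supported in $N$ splits into one piece in each component. Between two translates of a curve, the only nonnegative triangle joining nearest points is the thin one, which counts once and has weight $1$.

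\emph{Case 1: all the arcs in the $P_i$ are vertical.} Such an arc, say $a=5$, misses $\mu$ and meets $\lambda$ once. It meets $\nu$ in an upper point $(5,1)$ and a lower point $(5,-1)$. So the block consists of one generator of $\widehat{\CF}(\al,\la)$ and terms with $\varepsilon=0$. The only nonconstant nonnegative bigon in $P$ is $[5,11]\times[-1,1]$. It goes from the upper point to the lower one and has weight $u$. The terms with $\varepsilon=0$ therefore form the Koszul complex of $(u_1,\dots,u_\ell)$ over $\F[[u_1,\dots,u_\ell]]$. Its homology is $\F$, generated by the product of the lower points. The triangles $[3,5]\times[-2,-1]$, with corners $(5,-2)$, $(3,-2)$, $(5,-1)$, send the remaining generator to this class. So the block is acyclic.

\emph{Case 2: the arc in some $P_i$ is horizontal.} This arc, say $b=5$, misses $\lambda$ and $\kappa$, and it meets $\nu$ and $\mu$ once each. Filter the block by $\sum_{j\ne i}\varepsilon_j$ and by the number of upper points, which no polygon in $N$ increases. Only the two edge maps in direction $i$ survive, with thin triangles outside $P_i$. The positive edge contributes nothing: a triangle with a corner at $\theta_\sigma$ would have boundary $\pm\kappa+n\mu\neq0$ in $H_1(P)$. The negative edge contributes the triangle $[0,3]\times[3,5]$, with corners $(3,5)$, $\theta_\tau$, $(0,5)$ and weight $1$. Every other class differs from this one by a multiple of the difference of the two bigons at $\theta_\tau$, and has a negative multiplicity. So in direction $i$ the surviving map is
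\[
\F[[u]]\longrightarrow\F[[T^{-1}]],\qquad u^k\mapsto T^{-k}.
\]
This is bijective, so the block is acyclic.
\end{proof}

\section{The general link surgery formula}\label{sec:general}

We now make arbitrary surface data $S$ meridional, first by adding handles and then by removing basepoints. By Proposition~\ref{prop:curves}, we may choose convenient systems at each step.

\subsection{Adding handles}
Prolong each trajectory a little beyond $z_j$, so that it leaves $\Delta_j$, and let $B_j$ be a thin disk around the added arc. Form the connected sum with a torus at a point of $B_j-\Delta_j$. Let $\xi_j$ and $\mu_j$ be circles in this torus that meet once. Inside the stabilized $B_j$, extend $c_j$ by an arc $d_j$ that runs once around the torus parallel to $\xi_j$, crosses $\mu_j$ once, and ends at a point $z_j'$ outside the torus.

Let $S^+$ be the surface data with basepoints $w_j,z_j'$ and trajectories $c_j\cup d_j$. Its diffeomorphisms push each $z_j'$ back along $d_j$ and then apply $h_i$. If $\al$ misses the $\Delta_j\cup B_j$ and $\be$ misses the $B_j$, then $(\al\cup\bxi,\be\cup\bmu)$ is an ordinary stabilization of $(\al,\be)$, and its alpha curves miss the new trajectories. So $S^+$ are surface data for the same link.

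\begin{proposition}\label{prop:handles}
The surgery complexes of $S$ and $S^+$ are quasi-isomorphic.
\end{proposition}

\begin{proof}
Take a standard system for $S$ in which $\al$ misses the $B_j$. For the disks belonging to $L_i$, let $\be_\varepsilon$ miss $B_j$ if $\varepsilon_i=0$, and $h_i(B_j)$ if $\varepsilon_i=1$. Add translates of $\bxi$ to every attaching set. The pushes along the $d_j$ move none of the curves to which they are applied. So by (F3) the chains $\Theta_c\times\theta$ satisfy \eqref{eq:MC} for the new trajectories, and $\x\mapsto\x\times\theta$ commutes with all the $D_c$.

Next take a standard system $(\al\cup\bxi,\be^+_\varepsilon)$ for $S^+$, wound against these curves. The pairs $(\be_\varepsilon\cup\bxi,\be_\varepsilon^+)$ are trivial. Lemma~\ref{lem:fill} therefore gives a chain map between the two surgery complexes, which at each $\varepsilon$ is $\x\mapsto f(\x\times\theta,e)$ for a top class $e$.

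To see that this vertex map is a quasi-isomorphism, we may by (F2) replace $\be_\varepsilon^+$ with $\be'_\varepsilon\cup\bmu$, where $\be_\varepsilon'$ is a translate of $\be_\varepsilon$. We may also replace $E^0$ by $\F[u_1,\dots,u_m,v]$, and then set all variables to zero. Each neck lies in a region that contains a basepoint, so bigons and triangles split along the necks. Each torus contributes one thin triangle. The map is thus multiplication by the top class of $(\be_\varepsilon,\be'_\varepsilon)$, which is a quasi-isomorphism.
\end{proof}

Choose disjoint arcs $b_j$ from $z_j'$ to $w_{j+1}$ that miss $\be\cup\bmu$, and whose interiors miss the $d$'s. Every crossing of a new trajectory with $\be$, or with the interior of one of these arcs, lies between $w_j$ and $\mu_j$. Remove the crossings one at a time, by sliding the strand along the trajectory and over $\mu_j$. From now on we write $z_j,c_j,\Delta_j$ for the data of $S^+$. The curves
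\[
\kappa_i=c_1b_1c_2b_2\cdots c_mb_m
\]
are now simple and disjoint. Each meets the beta curves only in one point of each of its own $\mu_1,\dots,\mu_m$.

Delete $w_j,z_j,\mu_j$ for $j\ge2$. This joins the planar regions containing $b_1,\dots,b_m$ into one planar region, so the remaining beta curves form an attaching set. We obtain meridional surface data $\bar S$ on the same surface. Their link is isotopic to $\bigcup\kappa_i$, and hence to $L$.

\subsection{Removing basepoints}

\begin{proposition}\label{prop:points}
The surgery complexes of $\bar S$ and $S^+$ are quasi-isomorphic over the power series ring of $\bar S$.
\end{proposition}

\begin{proof}
For each component let $B$ be a thin disk around $b_1c_2\cdots b_{m-1}c_m$ that contains $\Delta_2,\dots,\Delta_m$. Take a standard system $(\al,\be_\varepsilon)$ for $\bar S$ whose curves miss these disks, and in which every $\be_\varepsilon$ is a beta set for the whole link. For $j\ge2$, let $\xi_j\subset B$ encircle $\Delta_j$ and let $\zeta_j\subset B$ encircle $b_{j-1}$. Then $\al\cup\bxi$ and $\be_\varepsilon\cup\bze$ are attaching sets for $S^+$, arranged as in (F4). Take a standard system $(\al\cup\bxi,\be_\varepsilon^+)$ for $S^+$, wound against the previous curves, and let $\Gamma$ be its product of graphs.

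\emph{Step 1: top classes.} We compute the homology of $\CF(\be_\varepsilon\cup\bxi,\be^+_{\varepsilon'})$ with the coefficients of a vertex of $\Gamma$. By (F2) we may replace the second set with $\be_\varepsilon'\cup\bze$. By (F4), the complex is then quasi-isomorphic to that of the trivial pair $(\be_\varepsilon,\be_\varepsilon')$. At the vertex $0$ and on the positive path, the quasi-isomorphism is $\y\mapsto\y\,x_2^+\cdots x_m^+$. With coefficients $E^k$ it is
\[
\y\mapsto\y\,x_2^-\cdots x_k^-\,x_{k+1}^+\cdots x_m^+ .
\]
Indeed, over $E^k$ the nonzero differentials in the factors are $\partial x_j^+=(U_j+U_{j-1})x_j^-$ for $j\le k$ and $\partial x_j^-=(u_j+1)x_j^+$ for $j>k$, and each eliminates one variable. So every vertex has a top class, with no homology above it. Reductions and $\beta$ edges preserve these classes. So do transitions: on the displayed chains the only divided difference in \eqref{eq:trans} is that of $v_{k+1}+v_k$, and it changes $x_{k+1}^+$ to $x_{k+1}^-$.

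\emph{Step 2: the chain map.} Put $\tilde\Theta_c=\Theta_c\times\theta$, where $\Theta_c$ are the chains of the system for $\bar S$. Extend this to $\Gamma$ by putting $\mathbf 1$ on reduction and transition edges, and zero on higher cubes with such a direction. Let $D_c(a_1,\dots,a_r,\y)$ denote the map of the system for $S^+$, with the extra inputs $a_1,\dots,a_r$ placed before $\y$ in the polygon counts. For each cube $c$ we seek a chain $e_c$ of degree $\dim c$, from the set $\be_\varepsilon\cup\bxi$ at its first vertex to the set $\be^+_{\varepsilon'}$ at its last. It has the coefficients of the last vertex, and it must satisfy
\[
\sum_{c=c_1\cdots c_r\,c'c''}D_{c''}(\tilde\Theta_{c_1},\dots,\tilde\Theta_{c_r},e_{c'})=0 ,
\]
where $c'$ and $c''$ may be vertices. We argue as in Lemma~\ref{lem:fill}. At vertices take top classes. For any other cube the equation prescribes $\partial e_c$ to be a cycle of degree $\dim c-1$, and by Step 1 this cycle is a boundary. Now put
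\[
G_c(\x)=\sum_{c=c_1\cdots c_r\,c'c''}D_{c''}(\x\times\theta,\tilde\Theta_{c_1},\dots,\tilde\Theta_{c_r},e_{c'}).
\]
The pushes in $\Delta_2,\dots,\Delta_m$ move no curve of $\al\cup\bxi$ or $\be_\varepsilon\cup\bxi$. So by (F3) and the $A_\infty$ relations, the $G_c$ form a map of hyperboxes. They compress to a chain map between the surgery complexes.

\emph{Step 3: the vertices.} We must show that $\x\mapsto f(\x\times\theta,e_\varepsilon)$ is a quasi-isomorphism. It suffices to do this for the whole link, with coefficients $\F[u_1,\dots,u_m,v]$. The map is then a homotopy equivalence over the ring of $\bar S$, and remains one when $z$'s are forgotten. By (F2) we may take the last attaching set to be $\be'_\varepsilon\cup\bze$, with $e_\varepsilon=\Theta\,x_2^+\cdots x_m^+$. By Nakayama's lemma we may set the variables of $\bar S$ to zero; in particular $u_1=v=0$.

Suppose a triangle has multiplicity $n$ along $\partial B$, and that its output contains $r$ of the points $x_j^-$. Then
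\[
\sum_{j\ge1}n_{z_j}=n+\sum_{j\ge2}n_{w_j}+r .
\]
This holds for the thin triangles. It is preserved when we add a bigon from $x_j^+$ to $x_j^-$, a disk bounded by one of the circles, or all of $B$, and these operations produce every domain in $B$. The left side vanishes because $v=0$, so each term on the right vanishes. Only the thin triangles remain in $B$, and the map is
\[
\x\mapsto f(\x,\Theta)\,x_2^+\cdots x_m^+ .
\]
By (F4), the target is $\CF(\al,\be'_\varepsilon)$ tensored with the Koszul complex of $(u_2,\dots,u_m)$. So this map is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the surface data of $\Hy$. By Propositions~\ref{prop:curves}, \ref{prop:handles} and~\ref{prop:points}, the complex $\C^-(\Hy,\Lambda)$ is quasi-isomorphic to the surgery complex of the meridional data $\bar S$. By Section~\ref{sec:model}, that complex is quasi-isomorphic to $\CFm(\al,\la)$. All the maps are linear over the variables of $\bar S$. By (F1), the homology of $\CFm(\al,\la)$ is $\HFm(Y_\Lambda(L))$, with each of these variables acting as $U$.
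\end{proof}

\end{document}
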